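\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Rot}{Rot}
\newcommand{\RotR}{\Rot_{\R}}
\newcommand{\Bo}{\mathring{B}}
\newcommand{\Li}{\mathcal{L}_1(S)}
\newcommand{\modi}{\textup{(mod~1)}}
\newcommand{\set}[2]{\{#1 \,\colon #2\}}

\title[Periods of sigma maps: a short proof]
{A short proof of the Alsed\`a--Ruette theorem on the periods of
sigma maps of degree 1}
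\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be the graph made of a circle and one pendant segment.
Alsed\`a and Ruette proved that a continuous degree 1 map of $\sigma$
whose rotation interval has an integer in its interior has set of periods
$\N$, $\N\setminus\{1\}$ or $\N\setminus\{2\}$, and that the three sets
occur. We give a short and elementary proof of this theorem. In the
absence of a horseshoe, we find a point of the circuit that can be reached
from one side only by a jump from the branch. We then obtain each period
$n\ge 3$ from an orbit that visits the branch exactly once per period.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the periods of continuous self maps of the graph
$\sigma$, which is obtained by gluing one end of a segment to a circle.
The description of sets of periods in dimension one starts with
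Sharkovskii's Theorem for the interval \cite{Shar}. It was carried over to
the circle \cite{BGMY,Mis}, to stars \cite{Bald} and, under a fixed point
assumption, to $\sigma$ \cite{LLl}; see \cite{ALM} for a general account.

For maps of degree 1 the relevant invariant is the rotation interval. A
circle map with an integer in the interior of this interval has all
periods. Alsed\`a and Ruette extended rotation theory to graphs with one
circuit in \cite{AR08}. The main result of their paper \cite{AR15} says
that a $\sigma$-map satisfying the same hypothesis misses at most one
period, which must be $1$ or $2$.

Their proof is the only one we know of. It fills Section~6 of \cite{AR15}
and relies on Section~3 and Subsection~5.1 of that paper. It selects four
points on two orbits drifting in opposite directions, and goes through
several levels of cases according to the positions of these and other
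points, building a loop of coverings in each.

We give a proof with two short cases, which needs little beyond
connectedness and the intermediate value theorem. Two ideas account for the
simplification. The first is to work with a single extremal point of the
circuit, the \emph{largest barrier}, in place of a configuration of orbit
points. The two cases are whether or not it is the branching point. The
second is to look only for orbits that leave the branch, stay in the
circuit for $n-1$ steps and come back. Once an image of a piece of the
branch goes all the way round the circuit, so do all later images, because
the degree is 1. The return to the branch can therefore be made at any time
we choose, and the intermediate positions need not be tracked.

Several ingredients come from earlier work. The three-point form of a
horseshoe is classical for interval maps \cite[Chapter~II]{BC}, and
barriers are closely related to the upper map of a circle map
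\cite[Section~3.7]{ALM}. Finding true orbits at points where a retracted
map is not locally constant is the mechanism behind the positive coverings
of \cite[Section~2]{AR08}. Lemma~\ref{lem:horseshoe} is a variant of the
last lemma of \cite[Section~3]{AR15}. The horseshoes that we build in the
branch, and the use of the sets $F^n(\R)$ to find lower preimages, have
counterparts in \cite[Subsections~5.1 and~6.2]{AR15}, and
Examples~\ref{ex:1} and~\ref{ex:2} are adapted from
\cite[Subsection~6.1]{AR15}. All of this is proved here. The only result we
quote is Theorem~\ref{theo:interval}, and it is used only for the examples.

\section{Definitions and statement of the main result}

\subsection{Covering space, periods (mod 1), rotation interval}

We keep the setting of \cite{AR15}, with $\N=\{1,2,\dots\}$. The universal
covering of $\sigma$ is the tree
\[
 S=\R\cup\bigcup_{m\in\Z}B_m\subset\C,
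 \qquad B_m=\set{m+it}{0\le t\le 1}.
\]
The sets $\Bo_m=B_m\setminus\{m\}$ are open in $S$. We order the branch
$B_0$ by imaginary part. For $u,w\in S$, we write $[u,w]$ for the arc of
$S$ joining $u$ and $w$. A connected subset of $S$ contains the arc joining
any two of its points. In particular,
\begin{equation}\label{eq:arc}
 \text{if it contains $u,w$ with $\Re u<\Re w$, then it contains }
 [\Re u,\Re w].
\end{equation}

Let $\Li$ be the set of continuous maps $F\colon S\to S$ with
$F(z+1)=F(z)+1$. These are the liftings of the degree 1 maps of $\sigma$.
A point $z$ has \emph{period $n$ \modi} if $n$ is the least positive
integer with $F^n(z)\in z+\Z$. The set $\Per(F)$ of all such $n$ is the set
of periods of the underlying map of $\sigma$. A periodic point of $F$ in
the usual sense has the same period \modi, since a relation $F^d(z)=z+k$
with $k\in\Z\setminus\{0\}$ would make its orbit unbounded.

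The \emph{rotation number} of $z$ is $\lim_{n\to\infty}\Re(F^n(z))/n$, when
this limit exists, and $\RotR(F)$ is the set of rotation numbers of points
of $\R$. For $m\in\Z$ we have $(F-m)^n=F^n-nm$, so
\begin{equation}\label{eq:lift}
 \Per(F-m)=\Per(F)\quad\text{and}\quad\RotR(F-m)=\RotR(F)-m.
\end{equation}

\begin{theorem}[{\cite[Theorem~3.1]{AR08}}]\label{theo:interval}
If $F\in\Li$, the set $\RotR(F)$ is a non-empty compact interval.
\end{theorem}

\subsection{Statement of the main result}

\begin{MainTheorem}[Alsed\`a and Ruette \cite{AR15}]
Let $F\in\Li$ be such that $\Int(\RotR(F))$ contains an integer. Then
$\Per(F)$ is one of the sets $\N$, $\N\setminus\{1\}$, $\N\setminus\{2\}$.
Each of these sets equals $\Per(F)$ for some $F\in\Li$ with
$0\in\Int(\RotR(F))$.
\end{MainTheorem}

Section~\ref{sec:tools} gives two criteria for the existence of periods.
Section~\ref{sec:proof} presents the examples and then shows that one of
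the criteria always applies.

\section{Retractions and periodic points}\label{sec:tools}

\subsection{Retracted maps}

Let $I\subset S$ be an arc or the line $\R$. The retraction
$r_I\colon S\to I$ fixes $I$ and sends each component of $S\setminus I$ to
the point where it is attached to $I$. It is continuous, and locally
constant on $S\setminus I$. Note that $r_\R=\Re$.

\begin{lemma}\label{lem:retract}
Let $F\in\Li$, $h=r_I\circ F$ and $k\in\N$. If $h^k$ is not constant on any
neighborhood of a point $x\in S$, then $F^j(x)=h^j(x)\in I$ for
$1\le j\le k$.
\end{lemma}

\begin{proof}
If $F(h^{j-1}(x))\notin I$ for some $1\le j\le k$, then $h^j$ is constant
near $x$, and so is $h^k$. Hence $F(h^{j-1}(x))=h^j(x)$ for all these $j$,
and we conclude by induction.
\end{proof}

Given $F\in\Li$, we shall always write
\[
 g:=\Re\circ F\colon S\longrightarrow\R .
\]
Thus $F(z)=g(z)$ whenever $g(z)\notin\Z$. Since $g(z+1)=g(z)+1$, the
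intermediate value theorem gives
\begin{equation}\label{eq:turn}
 g^k([u,u+1])\supset[g^k(u),g^k(u)+1]
 \qquad\text{for all } u\in\R,\ k\ge 0.
\end{equation}

\subsection{A situation that implies all periods except 2}

\begin{definition}
Let $u\ne w$ be points of $S$, let $v\in I:=[u,w]$ and set $h=r_I\circ F$.
The triple $(u,v,w)$ is a \emph{horseshoe} for $F$ if $h(u)=h(w)=u$ and
$h(v)=w$.
\end{definition}

The arc $I$ is allowed to contain branching points.

\begin{lemma}\label{lem:horseshoe}
If $F\in\Li$ has a horseshoe, then $\Per(F)\supset\N\setminus\{2\}$.
\end{lemma}

\begin{proof}
In this proof, $I$ is ordered so that $u<v<w$. Suppose that $\alpha<\beta$
in $I$ satisfy
\begin{equation}\label{eq:ab}
 h^n(\alpha)\le\alpha\quad\text{and}\quad h^n(\beta)>\beta,
\end{equation}
and let $x$ be the largest fixed point of $h^n$ in $[\alpha,\beta]$. Then
$x<\beta$ and $h^n(t)>t>h^n(x)$ for $x<t\le\beta$. By
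Lemma~\ref{lem:retract}, $x$ has the same periodic orbit under $F$ as under
$h$. Taking $n=1$, $\alpha=u$ and $\beta=v$, we get $1\in\Per(F)$.

Now let $n\ge3$ and $k=n-2$. Choose $z$ with $v<z<w$ and $h(z)=v$. Since
$h([u,v])=I$, there is a least $\beta\in I$ with $h^k(\beta)=z$. As
$h^k(u)=u$, we have $h^k\le z<w$ on $[u,\beta]$. It follows that
\[
 h^j<v\ \text{ on }[u,\beta]\qquad\text{for }0\le j<k,
\]
for otherwise $h^j([u,\beta])\supset[u,v]$ and $h^k([u,\beta])=I$. Let
$\alpha$ be the largest point of $[u,\beta]$ with $h^k(\alpha)=v$, so that
$h^k\ge v$ on $[\alpha,\beta]$. Then $h^n(\alpha)=h^2(v)=u$ and
$h^n(\beta)=h^2(z)=w$, so \eqref{eq:ab} holds. The resulting point $x$
satisfies $h^j(x)<v\le h^k(x)$ for $0\le j<k$. Its period is therefore
greater than $n-2$. Since it divides $n$ and $n\ge3$, it equals $n$.
\end{proof}

\subsection{Orbits that visit the branch once}

\begin{lemma}\label{lem:once}
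Let $F\in\Li$, $n\ge2$, and let $s\le y$ be points of $B_0$. Suppose that
some $a\in g^{n-1}([s,y])$ satisfies $F(a)\in y+\Z$ and $g(a)\ne g^n(s)$.
Then $n\in\Per(F)$.
\end{lemma}

Here $g(a)$ is an integer, so the last hypothesis is automatic when
$g^n(s)\notin\Z$.

\begin{proof}
Set $m=g(a)$ and $\gamma=F\circ g^{n-1}-m$. The closed set
\[
 Z=\set{t\in[s,y]}{\gamma(t)\in B_0\text{ and }\gamma(t)\ge t}
\]
is non-empty because $\gamma$ takes the value $y$ on $[s,y]$. It does not
contain $s$, because $\Re\gamma(s)=g^n(s)-m\neq0$. Let $x=\min Z$. Then
$x>s$, so $x$ and $\gamma(x)$ lie in the open set $\Bo_0$. If
$\gamma(x)>x$, or if $\gamma$ were constant near $x$, the points just below
$x$ would belong to $Z$. Hence $\gamma(x)=x$, and $g^{n-1}$ is not constant
near $x$. By Lemma~\ref{lem:retract}, $F^j(x)=g^j(x)\in\R$ for
$1\le j\le n-1$, and so $F^n(x)=x+m$. As $x\notin\R$, its period {\modi} is
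exactly $n$.
\end{proof}

\section{Periods (mod 1) when the rotation interval surrounds 0}
\label{sec:proof}

In this section we prove the Main Theorem, beginning with its second
assertion.

\subsection{Construction of examples}

We define $F_0,F_1,F_2\in\Li$ such that $1,2\in\Per(F_0)$,
$1\notin\Per(F_1)$ and $2\notin\Per(F_2)$. Each of them has real points
with rotation numbers of both signs, so $0\in\Int(\RotR(F_j))$ by
Theorem~\ref{theo:interval}. The first assertion of the Main Theorem, whose
proof does not use the examples, then shows that their sets of periods are
$\N$, $\N\setminus\{1\}$ and $\N\setminus\{2\}$ respectively.

\begin{example}
Let $F_0(z)=\Re z+\cos(4\pi\Re z)$. The points $0$ and $\frac14$ are fixed
{\modi}, with rotation numbers $1$ and $-1$. The orbit
$\frac1{12}\mapsto\frac7{12}\mapsto\frac{13}{12}$ has period 2 \modi.
\end{example}

\begin{example}\label{ex:1}
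Define $F_1\in\Li$ by $F_1(it)=2t-\frac12$ for $t\in[0,1]$ and
\[
 F_1(x)=\begin{cases}
  3x-\frac12 & \text{if }x\in[-\frac16,\frac16],\\[2pt]
  i\,(1-3|x-\frac12|) & \text{if }x\in[\frac16,\frac56].
 \end{cases}
\]
The orbits $\frac12\mapsto i\mapsto\frac32$ and
$\frac18\mapsto-\frac18\mapsto-\frac78$ have rotation numbers $\frac12$ and
$-\frac12$. On $[-\frac16,\frac16]$ we have $-1<F_1(x)-x<0$. The interval
$(\frac16,\frac56)$ is mapped into $\Bo_0$, and $\Bo_0$ is mapped into
$\R$. So no point is fixed \modi.
\end{example}

\begin{example}\label{ex:2}
Define $F_2\in\Li$ by $F_2(it)=\frac{23}{28}t$ for $t\in[0,1]$ and
\[
 F_2(x)=\begin{cases}
  -3x & \text{if }x\in[0,\frac17],\\[2pt]
  2x-\frac57 & \text{if }x\in[\frac17,\frac67],\\[2pt]
  1+i\,(1-|14x-13|) & \text{if }x\in[\frac67,1].
 \end{cases}
\]
The orbits
$\frac{23}{28}\mapsto\frac{13}{14}\mapsto1+i\mapsto\frac{23}{28}+1$ and
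$\frac47\mapsto\frac37\mapsto\frac17\mapsto\frac47-1$ have rotation numbers
$\frac13$ and $-\frac13$.

Suppose that $z$ has period 2 {\modi}, and let $P=\{z,F_2(z)\}+\Z$. Since
$F_2^2(B_0)\subset\R$ and $F_2(0)=0$, the set $P$ misses every $B_m$. So it
also misses $[\frac67,1]$, whose image is $B_1$. If
$x\in P\cap(0,\frac17]$, then $F_2(x)+1$ lies in
$P\cap[\frac47,1)\subset[\frac47,\frac67)$, so
$F_2^2(x)+1\in[\frac37,1)$, contrary to $F_2^2(x)\in x+\Z$. Hence
$P\subset(\frac17,\frac67)+\Z$. On this set $F_2$ doubles $x-\frac57$
modulo 1. The only orbit of period 2 of the doubling map is
$\{\pm\frac13\}$, so $P$ contains $\frac57+\frac13-1=\frac1{21}$, a
contradiction.
\end{example}

\subsection{Preimages and barriers}\label{ss:barriers}

From here until the conclusion in~\ref{sss:end}, $F\in\Li$ satisfies the
following two assumptions.
\begin{enumerate}[(H1)]
\item There are $x_+,x_-\in\R$ with $\Re(F^n(x_\pm))\to\pm\infty$.
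\item None of the maps $F-m$, $m\in\Z$, has a horseshoe.
\end{enumerate}
By \eqref{eq:arc} we have $F(\R)\supset\R$. So the set
\[
 X:=\bigcup_{n\ge0}F^n(\R)
\]
is connected, contains $\R$ and satisfies $X+1=X$. The first lemma says
that every real point is reached or jumped over from both sides.

\begin{lemma}\label{lem:cross}
For every $c\in\R$ there exist $t,t'\in X$ such that
\[
 c-1\le\Re t<c\le g(t)\qquad\text{and}\qquad g(t')\le c<\Re t'\le c+1.
\]
\end{lemma}

\begin{proof}
Translate $x_+$ by an integer so that $x_+<c$. Its orbit contains a point
$z$ with $\Re z<c\le g(z)$. Take $t=z+k$ for the appropriate integer
$k\ge0$. The point $t'$ is obtained from $x_-$ in the same way.
\end{proof}

The second lemma provides preimages of the points of $X$ that fall from the
branch onto $\R$.

\begin{lemma}\label{lem:lower}
Let $y\in X\cap\Bo_0$ with $F(y)\in\R$. There exist $x\in[0,1]\cup[0,y]$
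and $m\in\Z$ such that $F(x)=y+m$. Moreover, $x\in[0,1]$ or $m=g(0)$.
\end{lemma}

\begin{proof}
The set $U=\set{z\in S}{\Im z<\Im y}$ is the component of
$S\setminus(y+\Z)$ containing $\R$. Its image is connected and contains
$\R$. If $F(U)$ missed $y+\Z$, we would have $F(U)\subset U$, whence
$X\subset U$, although $y\in X\setminus U$. So $F(x)=y+m$ for some $x\in U$
and $m\in\Z$, and after a translation $x\in[0,1]\cup[0,y]$.

Suppose that $x\in[0,y]$ and $m\neq g(0)$. Then neither $F(0)-m$ nor
$F(y)-m$ lies in $\Bo_0$, so $(0,x,y)$ is a horseshoe for $F-m$, contrary
to (H2).
\end{proof}

On the real line we use (H2) in the following form: for real numbers $u<w$,
\begin{equation}\label{eq:nohorse}
 g(u)\le u\ \text{ and }\ g(w)\le u
 \quad\Longrightarrow\quad g<w\ \text{ on }[u,w].
\end{equation}
Indeed, a point $v\in[u,w]$ with $g(v)\ge w$ would give a horseshoe
$(u,v,w)$.

\begin{definition}
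A point $c\in\R$ is a \emph{barrier} for $F$ if $g(x)<c$ for all real
$x<c$.
\end{definition}

Let $\widetilde F\in\Li$ be the conjugate of $F$ by the reflection
$z\mapsto-\bar z$ of $S$. It satisfies (H1) and (H2), and
$\Per(\widetilde F)=\Per(F)$.

\begin{lemma}\label{lem:barrier}
At least one of the maps $F$ and $\widetilde F$ has a barrier.
\end{lemma}

\begin{proof}
Suppose that $\widetilde F$ has none. This means that for each $u\in\R$
there is a real $w>u$ with $g(w)\le u$. In particular, we can fix
$u_0\in\R$ with $g(u_0)\le u_0$. The set
\[
 W=\set{w\in[u_0,+\infty)}{g<w\text{ on }[u_0,w)}
\]
contains $u_0$. Assume that $u:=\sup W$ is finite. Then $u\in W$, and
$g(u)\le u$, by continuity if $u>u_0$. Take $w>u$ with $g(w)\le u$. By
\eqref{eq:nohorse}, $w\in W$, which is absurd. So $W$ is unbounded. Since
$g$ is bounded above on $(-\infty,u_0]$, every large element of $W$ is a
barrier for $F$.
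\end{proof}

\subsection{Proof of the Main Theorem}

\subsubsection{The largest barrier}

Replacing $F$ by $\widetilde F$ if necessary, we assume that $F$ has a
barrier. Integer translates of barriers are barriers, and so is the
supremum of a non-empty bounded set of barriers. Hence we can define
\[
 c:=\text{the largest barrier in }(0,1].
\]
We have $g(0)<c$ and, by continuity, $g(c)\le c$. If $g(c)<c$, the points
slightly to the right of $c$ are barriers too, which forces $c=1$. So there
are two cases:
\begin{enumerate}[(A)]
\item $c=1$, and then $g(0)\le0$;
\item $0<c<1$, and then $F(c)=g(c)=c$.
\end{enumerate}

Lemma~\ref{lem:cross} gives $t\in X$ with $c-1\le\Re t<c\le g(t)$. Since
$c$ is a barrier, $t$ is not real, so $t\in\Bo_0$. As $g(0)<c\le g(t)$, the
set $F([0,t])$ contains $c$ by \eqref{eq:arc}. We can thus fix a point
\begin{equation}\label{eq:y}
 y\in X\cap\Bo_0\quad\text{with}\quad F(y)=c,
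 \qquad\text{and then}\quad g([0,y])\supset[g(0),c].
\end{equation}

\subsubsection{Case (A): the barrier is a branching point}

\begin{lemma}\label{lem:A}
If $c=1$, then $\Per(F)\supset\N\setminus\{1\}$.
\end{lemma}

\begin{proof}
Let $x$ and $m$ be given by Lemma~\ref{lem:lower} for $y$. If $m=g(0)$,
then $F(1)-m\in B_1$ and $F(y)-m=1-m\ge1$, so $(1,x,y)$ is a horseshoe for
$F-m$. Therefore $m\ne g(0)$, and $x\in[0,1]$.

Let $n\ge2$ and $k=g^{n-1}(0)$. We find $s$ and $a$ to which
Lemma~\ref{lem:once} applies.

If $k\notin\Z$, use \eqref{eq:y} to choose $s\in[0,y]$ with $g(s)=0$. Then
$g([s,y])\supset[0,1]$, so $g^{n-1}([s,y])$ contains a point $a\in x+\Z$ by
\eqref{eq:turn}. Moreover, $g^n(s)=k\notin\Z$.

If $k\in\Z$, take $s=0$ and $a=x+k$. Since
$g([0,y])\supset[g(0),g(0)+1]$, \eqref{eq:turn} gives
$g^{n-1}([0,y])\supset[k,k+1]\ni a$. Moreover,
$g(a)=m+k\ne g(0)+k=g^n(0)$.

In both cases $F(a)\in y+\Z$, and so $n\in\Per(F)$.
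\end{proof}

\subsubsection{Case (B): the barrier is a fixed point}

\begin{lemma}\label{lem:B}
If $c<1$, then $\Per(F)\supset\N\setminus\{2\}$.
\end{lemma}

\begin{proof}
The points $c-1$ and $c$ are fixed, so $1\in\Per(F)$. We first show that,
for real $t$,
\begin{equation}\label{eq:B1}
 g(t)\le c-1<t\quad\Longrightarrow\quad t>0\ \text{ and }\ g(0)<t.
\end{equation}
Indeed, $g<t$ on $[c-1,t]$ by \eqref{eq:nohorse}, and $c-1$ is a barrier,
so $t$ is a barrier. The barrier $t+1$ is larger than $c$, hence larger
than $1$. Thus $t>0$, and $g(0)<t$ because $t$ is a barrier. Since the
conclusion of \eqref{eq:B1} fails for $t=0$, we also get
\begin{equation}\label{eq:B2}
 c-1<g(0)<c.
\end{equation}

Next, let $D=F(\R)\cap B_0$, which is an interval containing $0$. We claim
that
\begin{equation}\label{eq:B3}
 z\in X\cap\Bo_0\ \text{ and }\ F(z)\in\{c-1,c\}
 \quad\Longrightarrow\quad z\in D.
\end{equation}
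Let $x$ and $m$ be given by Lemma~\ref{lem:lower} for $z$. If
$x\notin[0,1]$, then $m=g(0)$, so $m=0$ by \eqref{eq:B2}. As $F(z)$ is a
fixed point, $(F(z),x,z)$ is then a horseshoe for $F$. So $x\in[0,1]$ and
$z=F(x-m)\in D$, as claimed. In particular, $[0,y]\subset D$.

We now find $y'\in D$ with $g^2(y')\le c-1$. By Lemma~\ref{lem:cross}
applied to $c-1$, there is $t\in X$ with $g(t)\le c-1<\Re t\le c$. If $t$
is real, then $g(0)<t\le c$ by \eqref{eq:B1}, and \eqref{eq:y} gives
$y'\in[0,y]$ with $g(y')=t$. Otherwise $t\in\Bo_0$. Then \eqref{eq:arc} and
\eqref{eq:B2} give $y'\in[0,t]\setminus\{0\}$ with $F(y')=c-1$, and
$y'\in D$ by \eqref{eq:B3}.

Since $g^2(y)=c$, the interval $D$ contains points $s<s'$ with
$\{g^2(s),g^2(s')\}=\{c-1,c\}$. Since $s'\in F(\R)$, there is $a\in[c-1,c]$
with $F(a)\in s'+\Z$. For every $n\ge3$ we have
\[
 a\in[c-1,c]\subset g^{n-1}([s,s'])\qquad\text{and}\qquad
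 g^n(s)\in\{c-1,c\}\subset\R\setminus\Z.
\]
Lemma~\ref{lem:once}, applied to $[s,s']$, gives $n\in\Per(F)$.
\end{proof}

\subsubsection{Conclusion of the proof}\label{sss:end}

Let $F\in\Li$ be any map with an integer in $\Int(\RotR(F))$. By
\eqref{eq:lift}, we may take this integer to be $0$. Then $\R$ contains
points with positive and with negative rotation number, so (H1) holds. If
(H2) fails, then $\Per(F)\supset\N\setminus\{2\}$ by
Lemma~\ref{lem:horseshoe} and \eqref{eq:lift}. If (H2) holds, then
$\Per(F)$ contains $\N\setminus\{1\}$ or $\N\setminus\{2\}$ by
Lemmas~\ref{lem:barrier}, \ref{lem:A} and~\ref{lem:B}. This proves the
first assertion of the Main Theorem, and the three examples prove the
second. \qed

\end{document}
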